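\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{Main}{Theorem~\ref{thm:main}}

\newcommand{\sm}{\setminus}
\newcommand{\cf}{\kappa}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Infinite grids in infinite matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Halin's grid theorem for matroids over finite fields. A finitary or
co-finitary matroid that is representable over a finite field contains an infinite
set of unbounded connectivity if and only if it has the cycle matroid of the
infinite grid, or its dual, as a minor.
\end{abstract}

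\section{Introduction}

Grids are the usual certificates of high connectivity. In infinite graphs the basic
result of this kind is due to Halin.

\begin{theorem}[Halin~\cite{Halin}; see {\cite[Section 8.2]{Diestel}}]\label{thm:halin}
If an end of a graph contains $k$ disjoint rays for every $k$, then the graph has the
$\N\times\N$ grid as a minor.
\end{theorem}

In finite matroids, Geelen, Gerards and Whittle~\cite{GGW07,GGW09} proved that a
matroid of large branch-width that is representable over a fixed finite field has the
cycle matroid of a large grid as a minor. In this article we prove the corresponding
theorem for infinite matroids.

Bruhn and Wollan~\cite{BW} defined a connectivity function $\cf_M$ for the infinite
matroids of~\cite{axioms}, and they extended Tutte's linking theorem to finitary and
co-finitary matroids. They also asked for an infinite matroid of infinite connectivity,
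and observed that it could have no finite circuit or co-circuit. So it could be neither
finitary nor co-finitary. A \emph{part} of a finitary matroid, however, may well be
infinitely connected, just as an end of a locally finite graph may be.

Call an infinite set $X\subseteq E(M)$ \emph{thick} if for every integer $k$ there is an
integer $m$ such that
\[
\min\{|X\cap A|,|X\sm A|\}\le m\quad\text{for all }A\subseteq E(M)\text{ with }\cf_M(A)<k.
\]
For instance, $X$ is thick if any two disjoint $k$-subsets $S,T$ of $X$ satisfy
$\cf_M(S,T)=k$, for every $k$. Write $M_{\rm grid}$ for the finite-cycle matroid of the
$\N\times\N$ grid. Its ground set is thick. Our main result says that, over a finite
field, this example is unavoidable.

\begin{theorem}\label{thm:main}
Let $\F$ be a finite field, and let $M$ be a finitary or co-finitary matroid whose finite
minors are representable over $\F$. Then $M$ has a thick set if and only if it has a
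minor $N$ isomorphic to $M_{\rm grid}$ or to $M_{\rm grid}^*$.

Moreover, given a thick set $X$, we can choose $N$ so that every set $B$ with
$\cf_M(B)<\infty$ that contains almost all of $X$ also contains almost all of $E(N)$.
\end{theorem}

Here `almost all' means `all but finitely many'. The theorem is false over the reals, as
we show in Section~\ref{sec:main}. We do not know whether a version of it holds for
matroids that are neither finitary nor co-finitary.

Halin's theorem has been strengthened for graphs~\cite{KMP} and carried over to
digraphs~\cite{Reich}, and the infinite $k$-connected sets of graphs have been
characterised by minors~\cite{GH}. For infinite matroids there are results on
$2$-separations~\cite{ADP}, on flowers~\cite{Elm} and on finite excluded
minors~\cite{BC}. We are not aware of an earlier infinite grid theorem for matroids,
even for binary ones.

The theorem of Geelen, Gerards and Whittle finds arbitrarily large finite grids near a
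thick set. The difficulty is to join them. The contractions that produce one grid may
cut it off from all later ones. Moreover, two grids in a represented matroid meet in an
arbitrary subspace rather than in a set of vertices, so their union is normally far from
graphic. In Sections~\ref{sec:link} and~\ref{sec:find} we deal with the first problem,
using the linking theorem of Bruhn and Wollan. In Section~\ref{sec:join} we deal with
the second. The outcome is a graphic minor to which Theorem~\ref{thm:halin} applies.

\section{Represented matroids and their connectivity}\label{sec:defs}

Fix a finite field $\F$ of order $q$ and characteristic $p$. All constants may depend
on~$\F$. Since $\cf_M=\cf_{M^*}$~\cite{BW}, we need only consider finitary matroids.
If all finite restrictions of a finitary matroid are representable over $\F$ then so is
the matroid. Indeed, once a basis is fixed, each element has only finitely many possible
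coordinate vectors, and compactness applies. So from now on $M$ is a family of vectors
over $\F$, indexed by $E$. We rescale these vectors whenever it is convenient.

Write $\spn Y$ for the span of a set $Y$ of elements or vectors, and put
$\sqcap_M(Y,Z):=\dim(\spn Y\cap\spn Z)$. We say that $Y$ is \emph{skew} to $Z$ if this
number is $0$. The connectivity function of~\cite{BW} is
$\cf_M(A)=\sqcap_M(A,E\sm A)$, with all infinite values written as $\infty$. It is
submodular and does not increase under taking minors. For disjoint sets $S,T$, the
minimum of $\cf_M(B)$ over $T\subseteq B\subseteq E\sm S$ is denoted by $\cf_M(S,T)$.

We represent $M/K$ in the quotient by $\spn K$, and we keep the elements of $K$ as loops,
so that the ground set does not change. A subspace and its image in a quotient get the
same name. We have
\[
\cf_M(A)-|K|\le\cf_{M/K}(A)\le\cf_M(A).
\]
If $K$ is skew to $Y$ in $M$, and $K'$ is skew to $Y$ in $M/K$, then $K\cup K'$ is skew
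to $Y$ in $M$. We shall often use the modular law in the following form:
\begin{equation}\label{mod}
\begin{minipage}[c]{0.8\textwidth}\em
if $K\subseteq\spn Y$ then the space $\spn Y\cap\spn Z$ of $M/K$ is the image of the
space $\spn Y\cap\spn Z$ of $M$.
\end{minipage}
\end{equation}

\begin{theorem}[Bruhn and Wollan~\cite{BW}]\label{thm:BW}
For disjoint sets $S,T$ in a finitary matroid $M$ there is a partition $(C,D)$ of
$E\sm(S\cup T)$ with $\cf_{M/C-D}(S,T)=\cf_M(S,T)$.
\end{theorem}

We need a small refinement, which for finite matroids appears in~\cite{GGW07}.

\begin{lemma}\label{lem:link}
If $\cf_M(S,T)\ge k$ for an integer $k$, then there is a finite set
$K\subseteq E\sm(S\cup T)$, skew to $S$ and skew to $T$, with $\sqcap_{M/K}(S,T)\ge k$.
In particular, $\cf_{M|(S\cup T\cup K)}(S,T)\ge k$.
\end{lemma}
\begin{proof}
Theorem~\ref{thm:BW} gives a set $C$ with $\sqcap_{M/C}(S,T)\ge k$. Finitely many linear
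relations witness this, so we may choose a minimal finite $K\subseteq C$ with the same
property. If $K$ is not skew to $S$, say, then some $e\in K$ lies in $\spn S$ in
$M/(K-e)$. By~\eqref{mod}, contracting $e$ there does not increase $\sqcap(S,T)$. This
contradicts the minimality of $K$.
\end{proof}

\section{Linking to infinity}\label{sec:link}

Let $\cF$ be a filter on $E$, and let $S$ be a finite set with $E\sm S\in\cF$. Put
\[
\cf_M(S,\cF):=\min\{\cf_M(B):B\in\cF,\ B\cap S=\emptyset\}.
\]
If $\cF$ consists of the supersets of $T$, this is $\cf_M(S,T)$. For a thick set $X$ we
write $\cX$ for the filter of all sets that contain almost all of $X$. If
$\cf_M(A)<\infty$ then $A$ or $E\sm A$ lies in $\cX$. Note that $X$ stays thick when a
finite set is contracted or deleted.

The first lemma records the link from $S$ to $\cF$ in a subspace of $\spn S$. We call
this subspace a \emph{trace} of $\cF$ on $S$.

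\begin{lemma}\label{lem:trace}
If $\cf_M(S,\cF)\ge\ell$ then there is an $\ell$-dimensional space
$\Gamma\subseteq\spn S$ such that $\cf_{M/K}(H,\cF)\ge\sqcap_{M/K}(H,\Gamma)$ for all
$H,K\subseteq S$.
\end{lemma}
\begin{proof}
Say that an $\ell$-dimensional space $\Gamma\subseteq\spn S$ \emph{suits} $B\in\cF$ if
$\Gamma\subseteq\spn{B\cup L}$ for some set $L$ that is skew to $S$. By
Lemma~\ref{lem:link}, applied to $S$ and $B\sm S$, every $B\in\cF$ is suited by some
space. A space that suits $B$ suits its supersets, $\cF$ is closed under finite
intersections, and $\spn S$ has only finitely many subspaces. Hence one space $\Gamma$
suits every $B\in\cF$. If $B\in\cF$ avoids $H$, and $L$ is as above, then
\[
\cf_{M/K}(B)\ge\cf_{M/(K\cup L)}(B)\ge\sqcap_{M/(K\cup L)}(H,\Gamma)=\sqcap_{M/K}(H,\Gamma).
\qedhere
\]
\end{proof}

The next lemma allows us to contract one link while we keep another. It plays the part
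that Pym's linkage theorem~\cite{Pym} plays in graphs.

\begin{lemma}\label{lem:pym}
Let $P$ and $H$ be disjoint subsets of a finite set $F$. Let $\cF$ be a filter whose
members all contain $P$ and such that $E\sm(F\sm P)\in\cF$. Assume that
$\cf_{M|F}(P,H)\ge k$ and $\cf_M(H,\cF)\ge\ell$. Then there is a finite set $K$ with
$E\sm K\in\cF$, skew to $P$ and skew to $H$, such that $\sqcap_{M/K}(P,H)\ge k$ and
$\cf_{M/K}(H,\cF)\ge\ell$.
\end{lemma}
\begin{proof}
We use induction on $|F|$. If $F=P\cup H$, take $K=\emptyset$. Otherwise pick
$e\in F\sm(P\cup H)$. We may assume that $\cf_{M|(F-e)}(P,H)<k$. Then $e$ lies neither in
$\spn P$ nor in $\spn H$, and Theorem~\ref{thm:BW} implies that
$\cf_{(M/e)|(F-e)}(P,H)\ge k$. If $\cf_{M/e}(H,\cF)\ge\ell$, we apply induction to $M/e$
and $F-e$.

So assume that $\cf_{M/e}(B)<\ell$ for some $B\in\cF$ that avoids $H$. As $e$ is a loop of
$M/e$ we may assume that $e\notin B$. We have $\cf_M(B)=\cf_M(H,B)=\ell$. Apply
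Lemma~\ref{lem:link} to $H$ and $B$ to obtain a set $L$. The $\ell$-dimensional space
$\spn B\cap\spn{E\sm B}$ is then contained in $\spn{H\cup L}$. Consequently,
\begin{equation}\label{reroute}
\sqcap_{M/L}(H\cup B',B'')\ge\sqcap_M((E\sm B)\cup B',B'')
\quad\text{for all disjoint }B',B''\subseteq B.
\end{equation}
Indeed, if $b''=a+b'$ with $b''\in\spn{B''}$, $a\in\spn{E\sm B}$ and $b'\in\spn{B'}$, then
$a\in\spn{H\cup L}$; and $L$ is skew to $B$.

If $B_1\in\cF$ avoids $H$, then~\eqref{reroute} with $B'=B\sm B_1$ and $B''=B\cap B_1$
gives $\cf_{M/L}(B_1)\ge\cf_M(B\cap B_1)\ge\ell$. Thus $\cf_{M/L}(H,\cF)\ge\ell$. Put
$F':=H\cup(F\cap B)$. Applying~\eqref{reroute} to the partitions $(B',B'')$ of $F\cap B$
with $P\subseteq B''$, we see that $\cf_{(M/L)|F'}(P,H)\ge k$. Since $e\notin F'$, and $L$
is skew to $P$ and to $H$, we finish by applying induction to $M/L$ and $F'$.
\end{proof}

\section{Finding a grid}\label{sec:find}

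Graphs may have parallel edges, and we use the same letter for a graph and its edge set.
For a set $T$ of vertices, let $\F_0^T$ be the space of $\F$-valued functions on the
vertices that vanish outside $T$ and have sum zero. Binary matroids are uniquely
representable~\cite[Chapter 6]{Oxley}. So if $M|G$ is the cycle matroid of a finite
connected graph $G$, we may identify $\spn G$ with $\F_0^{V(G)}$ in such a way that an
edge directed from $u$ to $v$ is the vector $v-u$. Contracting a connected subgraph then
amounts to summing functions over its vertices. Two connected subgraphs with common
vertex set $T$ have spans that meet in $\F_0^T$.

A \emph{grid} is a finite rectangular grid graph. Its \emph{size} is the smaller of its
numbers of rows and columns, and its \emph{faces} are its $4$-cycles. A set $Q$ is a
\emph{grid in $M$} if $M|Q$ is the cycle matroid of a grid. Put
\[
f(t):=257t^2.
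\]
For $t\ge1$, a grid of size at least $10t$ has more than $128t^2$ edges.

\begin{lemma}\label{lem:iso}
Let $Q$ be a grid of size at least $10t$ in a contraction $M'$ of $M$.
\begin{enumerate}[\rm (i)]
\item If $(A,B)$ is a partition of $Q$ with $\sqcap_{M'}(A,B)<t$, then
$\min\{|A|,|B|\}\le64t^2$.
\item If $\cf_M(Q,\cF)\ge f(t)$, then $\cf_M(H,\cF)\ge t$ for every $H\subseteq Q$ with
$|H|>64t^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A face that meets both $A$ and $B$ yields a non-zero vector of $\spn A\cap\spn B$
that is supported on its vertices. The faces can be split into four classes of
vertex-disjoint faces, so there are fewer than $4t$ such mixed faces. Consider the rows
and columns of faces that contain no mixed face. There is at least one of each, so all
their edges lie in the same part, say in $A$. At most $(4t)^2$ faces remain, and these
cover $B$.

(ii) Suppose that $B\in\cF$ avoids $H$ and that $\cf_M(B)<t$. Then
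$|B\cap Q|\le64t^2$ by~(i). Hence $\cf_M(B\sm Q)<t+64t^2\le f(t)$, a contradiction.
\end{proof}

A \emph{tangle of order $\theta$} in a finite matroid is a family of sets $A$ with
$\cf(A)<\theta$ with the following properties: it contains every such set or its
complement, no three of its members cover the ground set, and no member is the complement
of a single element. Geelen, Gerards and Whittle proved that every tangle of large order
dominates a large grid minor. We use this in the following form.

\begin{theorem}[Geelen, Gerards and Whittle~\cite{GGW09}]\label{thm:GGW}
For all $g$ and $t$ there is a $\theta\ge t$ such that for every tangle $\mathcal T$ of
order $\theta$ in a finite $\F$-representable matroid, there is a grid $Q$ of size at least
$g$ in a contraction of that matroid such that no $A\in\mathcal T$ with $\cf(A)<t$
contains $Q$.
\end{theorem}

\begin{lemma}\label{lem:minor}
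Let $X$ be thick and $P$ finite. For all $g$ and $t$ there are disjoint finite sets
$C,Q\subseteq E\sm P$ such that $Q$ is a grid of size at least $g$ in $M/C$ and
$\cf_M(Q,\cX)\ge t$.
\end{lemma}
\begin{proof}
Deleting $P$, we may assume that $P=\emptyset$. Take $\theta$ from
Theorem~\ref{thm:GGW}, let $m$ witness the thickness of $X$ for $\theta$, and pick
$X_0\subseteq X$ with $|X_0|=3m+2$. Any two disjoint $(m+1)$-subsets $S,T$ of $X_0$ satisfy
$\cf_M(S,T)\ge\theta$. By Lemma~\ref{lem:link} this remains true in $M|F$ for some finite
$F\supseteq X_0$. So the sets $A\subseteq F$ with $\cf_{M|F}(A)<\theta$ and
$|A\cap X_0|\le m$ form a tangle. Let $Q$ be the grid given by Theorem~\ref{thm:GGW}. If
$B\in\cX$ and $\cf_M(B)<t$, then $F\sm B$ lies in the tangle, so $B$ meets $Q$.
\end{proof}

We cannot afford to contract all of $C$, and so we have to handle perturbed grids. Call
$Q$ a \emph{grid modulo $D$}, for a subspace $D\subseteq\spn Q$, if $Q$ is a grid in
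$\spn Q/D$. Then there is a linear map $\partial:\spn Q\to\F_0^{V(Q)}$ with kernel $D$ that
takes each edge to its usual vector. The following lemma finds a part of the grid that is
not affected by $D$. It is a zero-sum argument of the kind that
Thomassen~\cite{Thomassen} used for walls.

\begin{lemma}\label{lem:band}
For all $d$ and $g$ there is a $g'$ with the following property. Let $Q$ be a grid modulo
$D$ of size at least $g'$, and let $D\subseteq\Gamma\subseteq\spn Q$ with
$\dim\Gamma\le d$. Then there are $K,Q'\subseteq Q$ such that $K$ is skew to $\Gamma$ and,
in $M/K$,
\begin{enumerate}[\rm (i)]
\item $\spn{Q'}=\spn Q$, and the subgraph $Q'$ of the graph $Q/K$ is a grid modulo $D$ with
at least $g$ rows;
\item $Q'$ has $g$ consecutive columns on whose vertices every function in
$\partial\Gamma$ vanishes, and the subgrid on these columns is a grid in $M/K$ that is skew
to $\Gamma$.
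\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{vector of a face} is the signed sum of its edges, taken clockwise. These vectors
span $D$. Choose at most $d$ faces whose vectors span $D$, and at most $d$ vertices such
that no non-zero function in $\partial\Gamma$ vanishes on all of them. \emph{Mark} the first
column, both columns of each chosen face, and the column of each chosen vertex together
with the next column, if there is one.

Let $J$ be a set of columns that includes the marked ones. To \emph{collapse to $J$},
delete the edges inside each column that is not in $J$, and contract the edges that join
such a column to the preceding one. The contracted edges form a forest that avoids the
chosen vertices, so they are skew to $\Gamma$. The remaining edges form a grid modulo $D$.
As they include the chosen faces, they still span $\spn Q$. The same construction applies
to rows.

First collapse the rows, so that at least $g$ and at most $g+4d+1$ of them remain. Then
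choose faces and vertices afresh and mark columns. The \emph{state} of a column consists of
the following data:
\begin{itemize}
\item for each row, the functional on $\Gamma$ that sums $\partial\gamma$ over the vertices
of that row to the left of the column;
\item for each row of faces, the sum of the vectors of its faces to the left of the column.
\end{itemize}
The number of states is bounded in terms of $d$ and $g$. So if $g'$ is large, there are
$g+1$ columns of the same state inside an interval of unmarked columns. Collapse to these
and the marked columns. On the first $g$ of the $g+1$ columns, every function in
$\partial\Gamma$ now vanishes, and the faces between them have vector zero. Hence
$\partial$ is injective on the span of the subgrid on these columns, and~(ii) follows.
\end{proof}

We can now find a grid that meets a given set in a prescribed dimension and is still well
linked to $X$.

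\begin{lemma}\label{lem:new}
Let $X$ be thick, let $k\ge0$, and let $P$ be a finite set with $\cf_M(P,\cX)\ge f(k)$. For
every $\ell\ge1$ there are a finite set $K$, skew to $P$, and a grid $R\subseteq E\sm P$ of
size at least $\ell$ in $M/K$ such that $\sqcap_{M/K}(P,R)=k$ and
$\cf_{M/K}(R,\cX)\ge\ell$.
\end{lemma}
\begin{proof}
Put $t:=\ell+|P|$ and $d:=|P|+f(k)+f(t)$. Note that $k\le t$. By Lemma~\ref{lem:minor}
there are $C$ and $Q$ with $\cf(Q,\cX)\ge f(t)$, where $Q$ is large enough for
Lemma~\ref{lem:band} with parameters $2d$ and $10t$. One side of any separation of finite
order lies in $\cX$, so also $\cf(Q,P)\ge f(k)$. Contract a maximal subset of $C$ that is
skew to $P$ and whose contraction preserves the two inequalities
\begin{equation}\label{twolinks}
\cf(Q,P)\ge f(k)\quad\text{and}\quad\cf(Q,\cX)\ge f(t).
\end{equation}
In the resulting matroid, $Q$ is a grid modulo $D:=\spn C\cap\spn Q$.

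We claim that $\dim D\le d$. Call $B\subseteq E\sm Q$ \emph{tight} for the first
inequality if $P\subseteq B$ and $\cf(B)=f(k)$, and for the second if $B\in\cX$ and
$\cf(B)=f(t)$. By submodularity, the union of two sets that are tight for the same
inequality is tight for it. By maximality, every uncontracted element of $C$ lies in
$\spn P$ or in a tight set. Hence $C\subseteq\spn Y$ for a union $Y$ of $P$ and at most one
tight set of each kind. As $Y$ avoids $Q$, we get $\dim D\le\cf(Y)\le d$.

Let $\Gamma$ be the sum of $D$, of $\spn P\cap\spn Q$, and of the two traces on $Q$ that
Lemma~\ref{lem:trace} provides for~\eqref{twolinks}. Then $\dim\Gamma\le2d$. Apply
Lemma~\ref{lem:band}, perform its contraction, and let $R$ be the subgrid of $Q'$
from~(ii). The contracted set is skew to $P$, and by~\eqref{mod} so is $R$. The traces keep
their dimensions and lie in $\spn{Q'}$, so~\eqref{twolinks} holds for $Q'$. Since $Q'$
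becomes a grid when the rest of $C$ is contracted, Lemma~\ref{lem:iso}(ii) yields
$\cf(R,P)\ge k$ and $\cf(R,\cX)\ge t$.

Finally, apply Lemma~\ref{lem:pym} to $P$, $R$ and the filter
$\{B\in\cX:P\subseteq B\}$, with a finite set $F$ supplied by Lemma~\ref{lem:link}. Contract
the resulting set one element at a time. The value of $\sqcap(P,R)$ starts at $0$ and grows
by at most $1$ in each step, so we can stop when it equals $k$. At that point $R$ is still
a grid, and $\cf(R,\cX)\ge t-|P|=\ell$.
\end{proof}

\section{Joining two grids}\label{sec:join}

A subspace of the span of a grid may involve all of its vertices. Our next aim is to move
a large part of it to a few vertices on one side.

\begin{lemma}\label{lem:local}
For all $\ell\ge k\ge1$, $d$ and $g$ there is a $g'$ with the following property. Let $Q$
be a grid of size at least $g'$ in $M$, and let $U\subseteq\Gamma\subseteq\spn Q$ be
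subspaces with $\dim U\ge f(k)$ and $f(\ell)\le\dim\Gamma\le d$. Then there are a set
$K\subseteq Q$, skew to $U$, and a subgraph $H$ of $Q/K$ that is a grid of size at least
$g$, such that in $M/K$
\[
\sqcap(U,H)\ge k\quad\text{and}\quad\Gamma\cap\spn H=\F_0^T
\]
for a set $T$ of more than $\ell$ vertices in the first column of $H$.
\end{lemma}
\begin{proof}
We may assume that $g\ge10\ell$. By Lemma~\ref{lem:band} with $D=0$, we may also assume
that $Q$ has at least $3g+1$ rows and that $\Gamma$ vanishes on $3g+1$ consecutive columns.
Number these $1,\dots,3g+1$. Let $H_0$ be the subgrid on the bottom $g$ rows and the
columns $g+1,\dots,2g+1$, and let the path $L$ be its first column. Delete the vertices of
$H_0$ outside $L$ from $Q$ to obtain a connected graph $G_0$. Then
\begin{equation}\label{oneside}
\Gamma\subseteq\spn{G_0}\quad\text{and}\quad\spn{G_0}\cap\spn{H_0}=\spn L.
\end{equation}

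The graph $G_1:=G_0\cup H_0$ is the union of four subgrids: $H_0$ extended by $g$ columns
to the left; all columns up to column $g+1$; all rows above $H_0$; and all columns from
column $2g+2$ onwards. Each of these shares a subgrid of size $g$ with the next. Let
$(W,s)$ be $(U,k)$ or $(\Gamma,\ell)$. We claim that
\begin{equation}\label{reach}
\sqcap(A,B\cup W)\ge s\quad\text{for every partition $(A,B)$ of $G_1$ with $H_0\subseteq A$.}
\end{equation}
If not, then $\sqcap(A,B)<s$. Applying Lemma~\ref{lem:iso}(i) to the four subgrids in
turn, we find that each has at most $64s^2$ edges in $B$. But then
$\sqcap(A,W)\ge\dim W-|B|\ge s$, which proves~\eqref{reach}.

Add to $M|G_1$, as new elements, a basis $Y$ of $\Gamma$ that includes a basis $P$ of $U$.
By~\eqref{reach} we can apply Lemma~\ref{lem:pym} to $P$, $H_0$, the set $F=G_1\cup P$ and
the filter of supersets of $Y$. After its contraction, apply Lemma~\ref{lem:link} to $H_0$
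and $Y$. Altogether we contract a subset of $G_0$ that is skew to $U$ and to $H_0$, and
afterwards $\sqcap(U,H_0)\ge k$ and $\Gamma':=\Gamma\cap\spn{H_0}$ has dimension at least
$\ell$. By~\eqref{mod} and~\eqref{oneside}, $\Gamma'\subseteq\spn L$.

Now contract a subset of $L$ that spans a complement of $\Gamma'$ in $\spn L$. This turns
$L$ into a path with more than $\ell$ vertices whose span is $\Gamma'$. For each vertex of
this path, contract one edge from it to the second column of $H_0$, and let $T$ be the set
of the ends of these edges in that column. These two contractions take place in $H_0$ and
are skew to $\Gamma'$, hence to $\Gamma$. Let $H$ be $H_0$ without its first column. Then
$\spn H=\spn{H_0}$, and the assertion follows from~\eqref{mod}.
\end{proof}

Two grids that meet only along their first columns can still be coupled by an arbitrary
matrix. The next lemma turns such a coupling into an identification of vertices. For a grid
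$Q$, write $Q^-$ for the subgrid obtained by removing the first two columns.

We assume the following situation. The sets $O,Q,R\subseteq E$ are finite and disjoint.
The matroid $M|(O\cup Q)$ is the cycle matroid of a connected graph $G$, which is the union
of a connected graph $O$ and a grid $Q$, and all common vertices of $O$ and $Q$ lie in the
first column of $Q$. The set $R$ is the edge set of a grid, and a linear map $\pi$ on
$\F_0^{V(R)}$, not necessarily injective, takes each edge to its vector in $M$. Both grids
have size at least $3$. Put
\[
\cD:=\{y\in\F_0^{V(R)}:\pi(y)\in\spn G\},
\]
and regard $\pi(y)$, for $y\in\cD$, as a function on $V(G)$. Finally, there are sets $S$ and
$T$ of vertices in the first columns of $Q$ and $R$, respectively, with
$S\cap V(O)=\emptyset$ and such that
\begin{enumerate}[\rm (a)]
\item every $y\in\cD$ vanishes outside $T$, and $\pi(y)$ vanishes outside $S\cup V(O)$;
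\item the map $y\mapsto\pi(y)|_S$ takes $\cD$ onto $\F^S$.
\end{enumerate}

\begin{lemma}\label{lem:glue}
For all $o$ and $w\ge2$ there is an $m_1$ such that for all $d$ and $\ell$ there is an $m_2$
with the following property. Assume, in the situation above, that $|O|\le o$,
$\dim\cD\le d$, $|S|\ge m_1$ and $|T|\ge m_2$. Then there is a set $K\subseteq Q\cup R$ such
that $(M/K)|(O\cup Q^-\cup R^-)$ is the cycle matroid of a union of the graphs $O$, $Q^-$
and $R^-$, and
\begin{enumerate}[\rm (i)]
\item $Q^-$ contains the same vertices of $O$ as $Q$ did;
\item $R^-$ shares $w$ vertices with $Q^-$ and none with $O$;
\item $\sqcap_{M/K}(R^-,\pi(\F_0^T))\ge\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cD_0$ be the kernel of the map in~(b). Choose $T_0\subseteq T$ so that restriction is
an isomorphism from $\cD_0$ to $\F^{T_0}$. For each $s\in S$ there is then a unique
$y_s\in\cD$ that vanishes on $T_0$ and for which $\pi(y_s)|_S$ is the indicator function of
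$s$. The $y_s$ form a basis of the space of all $y\in\cD$ that vanish on $T_0$. List
$T\sm T_0$ as $t_0,\dots,t_n$ in its order along the column, and for $1\le j\le n$ put
\[
\sigma_j(y):=y(t_0)+\dots+y(t_{j-1}).
\]
The matrix $(\sigma_j(y_s))$, with rows $s$ and columns $j$, has independent rows.

We first look for a homogeneous part of this matrix. By the pigeonhole principle there is
a set $S_1\subseteq S$, still as large as we wish, such that $\pi(y_s)|_{V(O)}$ is the same
for all $s\in S_1$, and no vertex of $O$ lies between two vertices of $S_1$ in the first
column of $Q$. Restrict the matrix to the rows in $S_1$, and choose $|S_1|$ independent
columns. As $|S_1|,|T_0|\le d$, for large $m_2$ there is a set $J^*$ of $\ell+2$ equal
columns with no chosen column among or between them. Reversing the order of the $t_j$ if
necessary, we may assume that at least half of the chosen columns precede $J^*$. So at least
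$|S_1|/2$ rows are distinct on the columns that precede~$J^*$.

We continue with a standard argument; compare~\cite{DOOV}. Pick a column before $J^*$ that
is not constant on these rows, pick a row that does not have the most frequent entry in it,
keep only the rows that do, and repeat. Each step keeps at least a fraction $1/q$ of the
rows. Apply Ramsey's theorem to the sequence of picked rows and columns, and reverse it if
necessary. If $m_1$ is large in terms of $o$ and $w$, we obtain vertices
$s_1,\dots,s_{pw+1}\in S_1$, in monotone order along their column, and indices
$j_1<\dots<j_{pw+1}<\min J^*$ such that
\begin{equation}\label{homog}
\sigma_{j_i}(y_{s_h})=
\begin{cases}a&\text{if }h<i\\ b&\text{if }h=i\\ c&\text{if }h>i\end{cases}
\qquad\text{and}\qquad\sigma_j(y_{s_h})=e\ \text{ for }j\in J^*,
\end{equation}
where $a,b,c,e\in\F$ and $a,b,c$ are not all equal.

Next we describe the contraction. We shall choose a set $S'$ of some of the $s_h$ and cut it
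into consecutive \emph{runs}. Each vertex of $O$ in $Q$ is a further run by itself. All
these runs are \emph{kept}. We shall also choose a set $J$ of some of the $j_i$, and cut
$t_0,\dots,t_n$ into runs by cutting before $t_j$ for every $j\in J\cup J^*$. Some of these
runs are kept, and the others are \emph{discarded}. For every run, contract the edges from
its vertices to the second column of its grid, and the subpath of the second column that
connects them. For a kept run, also contract one edge from this subpath to the third
column. Let $K$ be the forest of all these edges. Its contraction identifies the kept runs
with distinct vertices of $Q^-$ and $R^-$. In particular, $G':=O\cup Q^-$ is a subgraph of
$G/K$ that satisfies~(i).

Two functions $x'\in\F_0^{V(G')}$ and $y'\in\F_0^{V(R^-)}$ give the same vector of $M/K$
if and only if there is a $y\in\cD$ such that $x'$ and $y'$ arise from $\pi(y)$ and $y$ by
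summing over the components of $K$. Call such a pair $(x',y')$ a \emph{relation}. The
vertices in $T_0$ and in $S\sm S'$, and the discarded runs, lie neither in $G'$ nor in
$R^-$. So the relations come precisely from the functions
\[
y=\sum_{s_h\in S'}z_hy_{s_h}
\]
that have sum zero on every discarded run. Put $\bar z:=\sum z_h$. If $\bar z=0$ then
$\pi(y)$ vanishes on $V(O)$, by the choice of $S_1$, so that $\pi(y)=\sum z_hs_h$.

We always keep the $\ell+1$ runs between consecutive members of $J^*$. Every $y$ as above
has sum zero on each of them. We claim that the remaining choices can be made so that
\begin{equation}\label{match}
\begin{minipage}[c]{0.8\textwidth}\em
there are distinct $u_1,\dots,u_w\in V(Q^-)\sm V(O)$, distinct $v_1,\dots,v_w\in V(R^-)$ and
$\mu\ne0$ such that the relations are exactly the pairs $(\sum x_ru_r,\ \mu\sum x_rv_r)$
with $\sum x_r=0$.
\end{minipage}
\end{equation}

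Assume first that $a\ne c$. Let $S':=\{s_2,s_4,\dots,s_{2w}\}$, cut into single vertices,
and let $J:=\{j_1,j_3,\dots,j_{2w+1}\}$. By~\eqref{homog},
\[
\sigma_{j_{2r+1}}(y)=c\bar z+(a-c)(z_2+z_4+\dots+z_{2r}).
\]
Thus $y$ has sum $(a-c)z_{2r}$ on the run between $j_{2r-1}$ and $j_{2r+1}$. We keep these
$w$ runs. On the first run, on the run between $J$ and $J^*$, and on the last run, the sums
are $c\bar z$, $(e-a)\bar z$ and $-e\bar z$. We discard these three. As $a\ne c$, this
imposes exactly the condition $\bar z=0$. So~\eqref{match} holds with $\mu=a-c$.

Now assume that $a=c\ne b$. Let $S'$ and $J$ consist of the $s_i$ and $j_i$ with
$i\le p(w-1)$, and divide these indices into $w-1$ groups of $p$ consecutive ones. Here
\[
\sigma_{j_i}(y)=a\bar z+(b-a)z_i.
\]
Discard the run between $j_i$ and $j_{i+1}$ whenever $i$ and $i+1$ are in the same group.
This imposes exactly the condition that $z_i$ has a constant value $\zeta_r$ on the $r$th
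group, for each $r$. As $\F$ has characteristic $p$, it follows that $\bar z=0$. The last run
then has sum zero, and we discard it. We keep the first run and the run that follows each
group. With $\zeta_0:=\zeta_w:=0$, their sums are $(b-a)(\zeta_r-\zeta_{r-1})$ for
$r=1,\dots,w$. Cut $S'$ after the first vertex of each group. The sums of $\pi(y)$ on the
resulting $w$ runs are $(p-1)\zeta_{r-1}+\zeta_r=\zeta_r-\zeta_{r-1}$. These range over all
$w$-tuples of sum zero, so~\eqref{match} holds with $\mu=b-a$.

Rescale the vectors of $R^-$ by $\mu$. Then~\eqref{match} says that the linear dependencies
in $G'\cup R^-$ are those of the graph obtained by identifying $u_r$ with $v_r$ for every
$r$. This proves the main assertion and~(ii). The $\ell+1$ runs between members of $J^*$ are
subsets of $T$ that have become distinct vertices of $R^-$, which gives~(iii).
\end{proof}

\section{The grid theorem}\label{sec:main}

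We are now ready for the main result. Let us recall its statement.

\begin{Main}
Let $\F$ be a finite field, and let $M$ be a finitary or co-finitary matroid whose finite
minors are representable over $\F$. Then $M$ has a thick set if and only if it has a
minor $N$ isomorphic to $M_{\rm grid}$ or to $M_{\rm grid}^*$.

Moreover, given a thick set $X$, we can choose $N$ so that every set $B$ with
$\cf_M(B)<\infty$ that contains almost all of $X$ also contains almost all of $E(N)$.
\end{Main}

We shall build a graphic minor one grid at a time. Let $X$ be thick. A
\emph{$(w,\ell)$-stage} in $M$ is a pair $(O,Q)$ of disjoint finite sets such that
\begin{itemize}
\item $M|(O\cup Q)$ is the cycle matroid of a union of a connected graph $O$ and a grid $Q$
that share more than $f(w)$ vertices; and
\item $Q$ has size at least $\ell$, and $\cf_M(Q,\cX)\ge\ell$.
\end{itemize}
The graph $O$ is the part that is finished.

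\begin{lemma}\label{lem:step}
For all $o$ and $w\ge1$ there is an $\ell=\ell(o,w)\ge w$ with the following property. Let
$(O,Q)$ be a $(w,\ell)$-stage with $|O|\le o$. Then for every $\ell'\ge1$ there are a finite
set $K$ and a $(w+1,\ell')$-stage $(O\cup H,Q')$ in $M/K$ whose graph has $O$ as a subgraph,
and such that
\begin{enumerate}[\rm (i)]
\item $H$ is a grid of size at least $w$ that contains more than $w$ vertices of $O$, all of
which were vertices of $Q$;
\item $Q'$ contains no vertex of $O$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m_1$ be given by Lemma~\ref{lem:glue} for $o$ and $f(w+1)+1$. Put
\[
s:=m_1+o+w,\qquad k:=f(s)+o,\qquad d:=f(k).
\]
Choose $\ell\ge f(d)$ so that a grid of size $\ell$ is large enough for
Lemma~\ref{lem:local} with $(w,s,d+o,w+2)$ in place of $(k,\ell,d,g)$.

Let $(O,Q)$ and $\ell'$ be given, and put $P:=O\cup Q$. Let $m_2\ge k$ be given by
Lemma~\ref{lem:glue} for $d$ and $\ell'+d$. As $\cf(P,\cX)\ge\cf(Q,\cX)\ge f(d)$,
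Lemma~\ref{lem:new} yields, after a finite contraction skew to $P$, a grid $R$ for which
$U:=\spn P\cap\spn R$ has dimension $d$. The size of $R$ and $\cf(R,\cX)$ can be as large as
we wish. In particular, $\cX$ has a trace $\Gamma_0$ on $P\cup R$ of dimension
$f(m_2)+|P|$. All further contractions will take place inside $P\cup R$.

The space $\Gamma:=U+(\Gamma_0\cap\spn R)$ has dimension at least $f(m_2)$ and at most
$d+f(m_2)+|P|$. Apply Lemma~\ref{lem:local} to $R$, $U$ and $\Gamma$. Its contraction is skew
to $U$, and hence to $P$. We obtain a grid $R_1$ of size at least $\ell'+2$ with
$\Gamma\cap\spn{R_1}=\F_0^T$, where $T$ lies in the first column and $|T|>m_2$.
By~\eqref{mod}, the space $W:=\spn P\cap\spn{R_1}$ equals $U\cap\spn{R_1}$, so
\begin{equation}\label{W}
W\subseteq\F_0^T\quad\text{and}\quad k\le\dim W\le d.
\end{equation}

Next, consider the spaces
\[
U':=\spn O\cap\spn Q\quad\text{and}\quad
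\Gamma':=\spn{O\cup R_1}\cap\spn Q=(\spn O+W)\cap\spn Q.
\]
We have $\dim U'\ge f(w)$. Since $\spn Q$ has codimension at most $o$ in $\spn P$, we also
have $f(s)\le\dim\Gamma'\le d+o$. Apply Lemma~\ref{lem:local} to $Q$, $U'$ and $\Gamma'$. Its
contraction is a contraction of edges of the graph $O\cup Q$ and is skew to $O$, so $O$
remains a subgraph. We obtain a grid $Q_1$ of size at least $w+2$ that contains more than
$w$ vertices of $O$, all of which were vertices of $Q$. Moreover, by~\eqref{mod},
\begin{equation}\label{Tprime}
\spn{O\cup R_1}\cap\spn{Q_1}=\F_0^{T'}
\end{equation}
for a set $T'$ of more than $s$ vertices in the first column of $Q_1$. This space contains
$\spn O\cap\spn{Q_1}$, so $T'$ contains all common vertices of $O$ and $Q_1$. The set
$S:=T'\sm V(O)$ has at least $m_1$ elements.

Let $\pi$ be the quotient map of this last contraction, restricted to the former span
$\F_0^{V(R_1)}$ of $R_1$. We check that Lemma~\ref{lem:glue} applies to $O$, $Q_1$ and $R_1$.
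Its space $\cD$ is contained in $W$. So by~\eqref{W} it has dimension at most $d$, and its
members vanish outside $T$. For $y\in\cD$, write $\pi(y)=x_O+x_Q$ with $x_O\in\spn O$ and
$x_Q\in\spn{Q_1}$. Then $x_Q\in\F_0^{T'}$ by~\eqref{Tprime}, which proves~(a). If $u\in S$
and $u_0\in T'\sm S$, then $u-u_0\in\spn O+\spn{R_1}$ by~\eqref{Tprime}, which proves~(b).

Perform the contraction of Lemma~\ref{lem:glue}, and put $H:=Q_1^-$ and $Q':=R_1^-$. It
remains to bound $\cf(Q',\cX)$. By part~(iii) of that lemma, $\sqcap(Q',\Gamma)\ge\ell'+d$.
As $\Gamma\cap\Gamma_0$ has codimension at most $d$ in $\Gamma$, it follows that
$\sqcap(Q',\Gamma_0)\ge\ell'$. Since $\Gamma_0$ is a trace of $\cX$ on $P\cup R$, we conclude
that $\cf(Q',\cX)\ge\ell'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:iso}(i), applied to larger and larger subgrids, the ground set of
$M_{\rm grid}$ is thick. As $\cf$ is invariant under duality and does not increase in minors,
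the ground set of any minor of $M$ isomorphic to $M_{\rm grid}$ or $M_{\rm grid}^*$ is thick
in $M$.

For the converse, we may assume that $M$ is finitary and represented over $\F$. Let $X$ be
thick. We need a first stage. Put $o:=f(1)$ and $t:=\ell(o,1)+o+1$. By Lemma~\ref{lem:new}
with $P=\emptyset$, after a finite contraction there is a grid $R$ of size at least $f(t)$
with $\cf(R,\cX)\ge f(t)$. Let $Q_1$ be $R$ without its first column. Then
$\cf(Q_1,\cX)\ge t$ by Lemma~\ref{lem:iso}(ii). Let $O_1$ be a path with $o$ edges in the
first column, and contract the $o+1$ edges that join it to the second column. Now
$(O_1,Q_1)$ is a $(1,\ell(o,1))$-stage.

Applying Lemma~\ref{lem:step} repeatedly, we obtain finite sets
$K_1\subseteq K_2\subseteq\dots$ and $(n,\ell_n)$-stages $(O_n,Q_n)$ in $M/K_n$, with
$O_{n+1}=O_n\cup H_n$. Here we take $\ell_{n+1}:=\ell(|O_n|+|Q_n|,n+1)$. This is known before
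the $n$th step, and it suffices for the next step because the proof of the lemma gives
$H_n\subseteq Q_n$. Put $K:=\bigcup K_n$ and $G:=\bigcup O_n$. A finite set is dependent in
$M/K$ if and only if it is dependent in $M/K_n$ for all large $n$. So $(M/K)|G$ is the
finite-cycle matroid of the graph $G$.

The grid $H_{n+1}$ has no vertex in $O_n$ and shares more than $n$ vertices with $H_n$. Thus
$G$ is locally finite and has exactly one end. Fix $k$, and let $n>2k^2$. If fewer than $k$
vertices are deleted from $G$, then in each $H_m$ with $m\ge n$ the rows and columns that
remain intact form a connected graph that misses at most $k^2$ vertices of $H_m$. These
connected graphs meet for consecutive values of $m$. By Menger's theorem there are therefore
$k$ disjoint paths from $H_n$ to $H_m$ for every $m>n$, and K\H onig's infinity lemma gives
$k$ disjoint rays. By Theorem~\ref{thm:halin}, $G$ has the $\N\times\N$ grid as a minor.
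Hence $M$ has a minor $N\cong M_{\rm grid}$ with $E(N)\subseteq G$.

Finally, let $B\in\cX$ and $\cf_M(B)<t$. We show that $G\sm B$ is finite. If $H_n$ meets both
$B$ and its complement, then so does one of its faces, and this yields a non-zero vector in
the space $\spn{G\cap B}\cap\spn{G\sm B}$ of $M/K$ that is supported on $V(H_n)$. As that
space has finite dimension, this happens for only finitely many $n$. Suppose that $H_n$
avoids $B$, for some large $n$. By Lemma~\ref{lem:iso}(ii) in $M/K_{n+1}$, at most $64t^2$
edges of $Q_{n+1}$ lie outside $B$. But $Q_{n+1}$ shares more than $n$ vertices with $H_n$,
and so $\cf_M(B)\ge n-64t^2$, a contradiction. Thus almost all $H_n$ are contained in $B$.
\end{proof}

The field has to be finite. Let $E$ be the disjoint union of two-element sets
$E_1,E_2,\dots$, and represent the elements of $E_n$ by real vectors that are supported on the
first $n$ coordinates, with all non-zero entries algebraically independent. The finite
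restrictions of this matroid are transversal. So its finite minors are gammoids, and none of
them is $M(K_4)$; see~\cite{Oxley}. In particular, it has neither $M_{\rm grid}$ nor
$M_{\rm grid}^*$ as a minor.

Nevertheless $E$ is thick. Write $F_j:=E_1\cup\dots\cup E_j$. The rank of a finite set $Y$ is
$\min_{j\ge0}(j+|Y\sm F_j|)$. Let $(A,B)$ be a partition of $F_n$, and let the minima for $A$
and $B$ be attained at $i$ and $j$, where we may assume that $i\le j\le n$. Then
\[
r(A)+r(B)-n=i+|A\cap(F_j\sm F_i)|+(n-j)\ge|A|/2.
\]
Hence $\cf(A)\ge\frac12\min\{|A|,|E\sm A|\}$ for every $A\subseteq E$.

Our proof only ever contracts finite sets before passing to the limit, and so it says nothing
about matroids that have neither finite circuits nor finite co-circuits. We leave the
following open.

\begin{problem}
Let $M$ be an arbitrary matroid with a thick set, all of whose finite minors are representable
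over a fixed finite field. Must $M$ have a minor on the edge set of the $\N\times\N$ grid in
which every finite cycle is a circuit and every finite bond is a co-circuit?
\end{problem}

\end{document}
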